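\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\bal}{\bm{\alpha}}
\DeclareMathOperator{\diag}{diag}
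\DeclareMathOperator{\spn}{span}

\title[Internal waves from a scalar potential]{Internal doubly periodic waves on Beltrami flows from a scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Seth's existence theorem for three-dimensional gravity-capillary waves in a system of several fluids, each moving as a Beltrami flow. The velocity in each layer is generated by one solution of the Helmholtz equation. This replaces the div--curl system of earlier proofs by a scalar Dirichlet problem, whose unique solvability is precisely the non-resonance hypothesis. Translations by half a period then factor the bifurcation equations. We also prove the second variant of the theorem, for weak vorticity, and remove its restriction on the period lattice.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns steady waves in a stack of $n+1$ immiscible ideal fluids between two horizontal walls. Fix heights $0=d_0<d_1<\dots<d_{n+1}$, densities $\rho_1>\dots>\rho_{n+1}\geq0$, interfacial tensions $\bsig\in(0,\infty)^n$ and gravity $g>0$, and put $h_j=d_j-d_{j-1}$. The number of fluids with positive density is denoted by $m$. If $m=n$, all terms carrying the factor $\rho_{n+1}$ are to be omitted.

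The waves are periodic with respect to a lattice $\Lambda=\mathbb{Z}\bm{\lambda}_1+\mathbb{Z}\bm{\lambda}_2$, so the horizontal variable $\bx'=(x,y)$ ranges over $\T=\R^2/\Lambda$. The dual lattice $\Lambda'$ has generators $\bk_1,\bk_2$ with $\bk_i\cdot\bm{\lambda}_l=2\pi\delta_{il}$. We write $\bk=k(\cos\gamma,\sin\gamma)$, and likewise $\bk_i=k_i(\cos\gamma_i,\sin\gamma_i)$. Given profiles $\bfeta=(\eta_1,\dots,\eta_n)$, and with $\eta_0=\eta_{n+1}=0$, fluid number $j$ fills
\[
\Omega_j=\{(\bx',z)\in\T\times\R: d_{j-1}+\eta_{j-1}<z<d_j+\eta_j\}.
\]
Gradients of functions on $\T$ are viewed as horizontal vectors in $\R^3$, so that $\bm{N}_l=\bm{e}_3-\nabla\eta_l$ is normal to the surface $z=d_l+\eta_l$.

For given constants $\bal=(\alpha_1,\dots,\alpha_m)$, the velocities relative to the wave are required to satisfy
\begin{align}
\nabla\times\bu^{(j)}=\alpha_j\bu^{(j)},\quad \nabla\cdot\bu^{(j)}&=0&&\text{in }\Omega_j,\label{eq:bel}\\
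\bu^{(j)}\cdot\bm{N}_l&=0&&\text{on }z=d_l+\eta_l,\quad l=j-1,j,\label{eq:kin}
\end{align}
for $j=1,\dots,m$. Such a Beltrami field solves the steady Euler equations with pressure $Q_j-\rho_j(\frac12|\bu^{(j)}|^2+gz)$, where $Q_j$ is a constant. The Young--Laplace law on $z=d_j+\eta_j$, $j=1,\dots,n$, therefore reads
\begin{multline}\label{eq:dyn}
\frac{\rho_j}{2}|\bu^{(j)}|^2-\frac{\rho_{j+1}}{2}|\bu^{(j+1)}|^2+(\rho_j-\rho_{j+1})g(d_j+\eta_j)\\
-\sigma_j\nabla\cdot\Big(\frac{\nabla\eta_j}{\sqrt{1+|\nabla\eta_j|^2}}\Big)=Q_j-Q_{j+1}.
\end{multline}

\subsection{Background}
Irrotational doubly periodic gravity-capillary waves were constructed by Reeder and Shinbrot \cite{RS} and by Craig and Nicholls \cite{CN}; see Barbieri, Berti and Mazzucchelli \cite{BBM} for recent progress, and Nilsson \cite{N} for two fluids. For one fluid in Beltrami motion, existence is due to Lokharu, Seth and Wahl\'en \cite{LSW}. Seth \cite{S} extended their method to the system above, and it is his theorem that we reprove.

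Both \cite{LSW} and \cite{S} flatten the vector equations and then subtract two correction fields to simplify the linear part. The resulting div--curl system is inverted by combining a vector potential, a Neumann problem and a Fredholm argument. Two further treatments of the one-fluid problem have appeared since. Groves, Nilsson, Pasquali and Wahl\'en \cite{GNPW} use the generalised Dirichlet--Neumann operator of Groves and Horn \cite{GH}, which is itself defined by a boundary value problem for a vector field. Hilder, To and Wahl\'en \cite{HTW} recover the local result, and continue it globally, using Schauder estimates for div--curl systems and the abstract bifurcation theorem of \cite{S}.

Our main tool is classical in another field. Chandrasekhar and Kendall \cite{CK} generated Beltrami fields from solutions of the Helmholtz equation, and their formula is standard in solar physics \cite{D}. To our knowledge it has not been used in the existence theory of these waves.

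\subsection{Main result and structure of the article}
In outline, the result is as follows.

\begin{theorem}[Seth \cite{S}]\label{thm:intro}
Suppose that the non-resonance condition \eqref{eq:nr} and the algebraic Assumption~\ref{as} hold. Then \eqref{eq:bel}--\eqref{eq:dyn} has an analytic family of solutions, indexed by small $\bt=(t_1,t_2)\in\R^2$, with
\[
\bfeta=t_1\bxi_1\cos(\bk_1\cdot\bx')+t_2\bxi_2\cos(\bk_2\cdot\bx')+\mathcal{O}(|\bt|^2)
\]
for certain nonzero $\bxi_1,\bxi_2\in\R^n$.
\end{theorem}

The full statement is Theorem~\ref{thm:main}, whose hypotheses are those of \cite[Theorem 5.3]{S}. No result of \cite{S} is used in the proof.

The simplification comes from the following observation. The vertical component of the Chandrasekhar--Kendall field with potential $\psi$ is $-\Delta'\psi$, where $\Delta'=\partial_x^2+\partial_y^2$. Our potentials are odd in $\bx'$, and $\Delta'$ is invertible on odd functions. On a flat boundary, prescribing the normal velocity thus amounts to prescribing $\psi$. So the only boundary value problem we have to solve is a scalar Dirichlet problem in a flat slab. Since only a scalar is flattened, the change of variables is just the chain rule. Since we subtract the laminar flow before flattening, as is also done in \cite{GH,GNPW}, no correction fields have to be computed.

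Section~\ref{sec:spaces} lists the standard facts we need. Sections~\ref{sec:flat} and~\ref{sec:lin} derive and linearise an equation for $\bfeta$ alone. Section~\ref{sec:exist} completes the proof by means of a short bifurcation argument, given in Appendix~\ref{sec:app}. Section~\ref{sec:as} is not needed for Theorem~\ref{thm:intro}. It verifies Assumption~\ref{as} for weak vorticity, which gives the second variant \cite[Theorem 6.4]{S}, now on every lattice.

\subsection{Trivial solutions}
For $c\in\C$, the laminar field
\[
\bm{V}_j[c](z)=\big(\operatorname{Re}(ce^{-i\alpha_jz}),\operatorname{Im}(ce^{-i\alpha_jz}),0\big)
\]
satisfies \eqref{eq:bel} in all of space and has constant length $|c|$. For $\btau=(r,\theta)\in\R^2$ we put
\[
\bU^{(j)}=\bm{V}_j[re^{i\theta_j}],\qquad \theta_1=\theta,\qquad\theta_{j+1}=\theta_j+(\alpha_{j+1}-\alpha_j)d_j,
\]
so that $\bU^{(j)}(d_j)=\bU^{(j+1)}(d_j)$. As in \cite{S}, we fix the Bernoulli constants and the horizontal momenta by
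\begin{equation}\label{eq:norm}
Q_j-Q_{j+1}=(\rho_j-\rho_{j+1})\Big(\frac{r^2}{2}+gd_j\Big),\qquad
\int_{\Omega_j}\big(u_i^{(j)}-U_i^{(j)}\big)\,d\bx=0,\quad i=1,2.
\end{equation}
Then $\bfeta=0$, $\bu^{(j)}=\bU^{(j)}$ solves \eqref{eq:bel}--\eqref{eq:norm} for every $\btau$.

\section{Functional analytic setting}\label{sec:spaces}
Fix $\delta\in(0,1)$ and let $\Omega_j^0=\T\times[d_{j-1},d_j]$. Subscripts $e$ and $o$ on a H\"older space select the functions that are even and odd in $\bx'$. We use the real Banach spaces
\begin{align*}
\mathfrak{Y}&=C_e^{3,\delta}(\T)^n,& \mathbb{X}_j&=C_o^{3,\delta}(\Omega_j^0)\times\C,\\
\mathfrak{W}&=C_e^{1,\delta}(\T)^n,& \mathbb{Y}_j&=C_o^{1,\delta}(\Omega_j^0)\times C_o^{1,\delta}(\T)^2\times\C,
\end{align*}
and $\mathfrak{X}_j=C_e^{1,\delta}(\Omega_j^0)^2\times C_o^{1,\delta}(\Omega_j^0)$ for velocities. A hat denotes a Fourier coefficient in $\bx'$, normalised by $f=\sum\hat f(\bk)e^{i\bk\cdot\bx'}$.

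We need two facts from scalar Schauder theory; see \cite[Chapter 6]{GT}, whose local estimates apply unchanged in the periodic setting.
\begin{itemize}
\item[(S1)] For $a>0$, the operator $a-\Delta':C^{3,\delta}(\T)\to C^{1,\delta}(\T)$ is an isomorphism. So is $\Delta'$, between the subspaces of functions with mean zero.
\item[(S2)] For $\alpha\in\R$, the map $\psi\mapsto(\Delta\psi+\alpha^2\psi,\psi|_{z=d_{j-1}},\psi|_{z=d_j})$ is Fredholm of index zero from $C^{3,\delta}(\Omega_j^0)$ to $C^{1,\delta}(\Omega_j^0)\times C^{3,\delta}(\T)^2$.
\end{itemize}
These operators commute with $\bx'\mapsto-\bx'$. When invertible, they are therefore also invertible on the even and on the odd subspaces.

H\"older spaces are Banach algebras, so substitution into a convergent power series is an analytic operation on them. We also use the analyticity of operator inversion and the analytic implicit function theorem \cite[Chapter 4]{BT}.

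\section{Flattening}\label{sec:flat}
The Chandrasekhar--Kendall field of a scalar function $\psi\in C^3$ is
\begin{equation}\label{eq:K}
K_j\psi=\big(\psi_{xz}+\alpha_j\psi_y,\ \psi_{yz}-\alpha_j\psi_x,\ -\Delta'\psi\big).
\end{equation}
Equivalently, $K_j\psi=\nabla\times\bm{b}+\alpha_j\bm{b}$ with $\bm{b}=\nabla\times(\psi\bm{e}_3)$. Hence $\nabla\cdot K_j\psi=0$ and
\[
\nabla\times K_j\psi-\alpha_jK_j\psi=\nabla\times\nabla\times\bm{b}-\alpha_j^2\bm{b}=-\nabla\times\big((\Delta\psi+\alpha_j^2\psi)\bm{e}_3\big).
\]
It follows that
\begin{equation}\label{eq:ansatz}
\bu^{(j)}=\bU^{(j)}+K_j\bar\psi+\bm{V}_j[c]
\end{equation}
solves \eqref{eq:bel} whenever $c\in\C$ and $\Delta\bar\psi+\alpha_j^2\bar\psi=0$ in $\Omega_j$. We look for solutions of this form. As the goal is existence, we need not ask whether every solution has this form.

For small $\bfeta\in\mathfrak{Y}$, the map
\[
\Phi_j(\bx',z)=(\bx',z+\chi_j),\qquad \chi_j=\frac{(z-d_{j-1})\eta_j+(d_j-z)\eta_{j-1}}{h_j},
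\]
is a $C^{3,\delta}$ diffeomorphism of $\Omega_j^0$ onto $\overline{\Omega}_j$. If $\psi=\bar\psi\circ\Phi_j$, then $(\nabla\bar\psi)\circ\Phi_j=\nabla^{\bfeta}\psi$, where
\[
\nabla^{\bfeta}=\nabla-\frac{\nabla\chi_j}{1+\partial_z\chi_j}\,\partial_z .
\]
The coefficients of $\nabla^{\bfeta}$ lie in $C^{2,\delta}$ and depend analytically on $\bfeta$. Its horizontal components reverse parity in $\bx'$ and its vertical component preserves parity. Let $\Delta^{\bfeta}$ and $K_j^{\bfeta}$ be obtained from $\Delta$ and $K_j$ by replacing $\nabla$ with $\nabla^{\bfeta}$. For $(\psi,c)\in\mathbb{X}_j$, the flattened perturbation $(\bu^{(j)}-\bU^{(j)})\circ\Phi_j$ is
\begin{equation}\label{eq:w}
\bw=K_j^{\bfeta}\psi+\bm{V}_j[c]\circ\Phi_j\in\mathfrak{X}_j .
\end{equation}
Define the bounded linear operator $T_j[\bfeta]:\mathbb{X}_j\to\mathbb{Y}_j$ by
\[
T_j[\bfeta](\psi,c)=\Big(\Delta^{\bfeta}\psi+\alpha_j^2\psi,\ \bw\cdot\bm{N}_{j-1}\big|_{z=d_{j-1}},\ \bw\cdot\bm{N}_{j}\big|_{z=d_j},\ \int_{\Omega_j^0}(w_1+iw_2)(1+\partial_z\chi_j)\,d\bx\Big).
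\]
It depends analytically on $\bfeta$ in operator norm. The field \eqref{eq:ansatz} satisfies \eqref{eq:bel}, \eqref{eq:kin} and the integral conditions in \eqref{eq:norm} as soon as
\begin{equation}\label{eq:T}
T_j[\bfeta](\psi,c)=\big(0,\ \bU^{(j)}(d_{j-1}+\eta_{j-1})\cdot\nabla\eta_{j-1},\ \bU^{(j)}(d_j+\eta_j)\cdot\nabla\eta_j,\ 0\big).
\end{equation}

\subsection{Reduction to the interfaces}
The non-resonance condition of \cite{S} can be written as
\begin{equation}\label{eq:nr}
\alpha_j^2\neq k^2+(\pi l/h_j)^2\qquad\text{for all }\bk\in\Lambda',\ l=1,2,\dots\text{ and }j=1,\dots,m.
\end{equation}
It says that $\alpha_j^2$ is not a Dirichlet eigenvalue of $-\Delta$ on $\Omega_j^0$. We assume it from now on.

\begin{lemma}\label{lem:iso}
The operator $T_j[0]:\mathbb{X}_j\to\mathbb{Y}_j$ is an isomorphism.
\end{lemma}
\begin{proof}
The first two components of $K_j\psi$ are horizontal derivatives, so they integrate to zero. Hence $\psi$ and $c$ decouple:
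\[
T_j[0](\psi,c)=\Big(\Delta\psi+\alpha_j^2\psi,\ -\Delta'\psi|_{z=d_{j-1}},\ -\Delta'\psi|_{z=d_j},\ c\,|\T|\int_{d_{j-1}}^{d_j}e^{-i\alpha_jz}\,dz\Big).
\]
The last integral vanishes only if $\alpha_jh_j\in2\pi\mathbb{Z}\setminus\{0\}$, which \eqref{eq:nr} excludes for $\bk=0$. Odd functions have mean zero, so by (S1) we may cancel $-\Delta'$ in the boundary terms. What remains is the Dirichlet problem (S2). Each Fourier coefficient of an element of its kernel solves $f''+(\alpha_j^2-k^2)f=0$ with $f(d_{j-1})=f(d_j)=0$, and so vanishes by \eqref{eq:nr}. An injective Fredholm operator of index zero is invertible.
\end{proof}

Thus $T_j[\bfeta]$ has an analytic inverse for $\bfeta$ in a ball $\mathcal{B}\subset\mathfrak{Y}$ about $0$, and \eqref{eq:T} has a unique solution $(\psi_j,c_j)$. This solution and the corresponding field $\bw^{(j)}$ from \eqref{eq:w} are analytic in $(\bfeta,\btau)\in\mathcal{B}\times\R^2$ and vanish for $\bfeta=0$. Because $|\bU^{(j)}|^2=r^2$, the one remaining equation \eqref{eq:dyn} becomes $\bF[\bfeta,\btau]=0$, where
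\begin{gather*}
F_j[\bfeta,\btau]=\big[\rho_jE_j-\rho_{j+1}E_{j+1}\big]_{z=d_j}+(\rho_j-\rho_{j+1})g\eta_j-\sigma_j\nabla\cdot\Big(\frac{\nabla\eta_j}{\sqrt{1+|\nabla\eta_j|^2}}\Big),\\
E_j=(\bU^{(j)}\circ\Phi_j)\cdot\bw^{(j)}+\tfrac12|\bw^{(j)}|^2 .
\end{gather*}

\begin{proposition}\label{prop:F}
If $\mathcal{B}$ is small enough, then $\bF:\mathcal{B}\times\R^2\to\mathfrak{W}$ is analytic, $\bF[0,\btau]=0$, and every zero of $\bF$ gives a solution of \eqref{eq:bel}--\eqref{eq:norm}. Moreover, $\bF[\,\cdot\,,\btau]$ commutes with the translations
\[
(R_if)(\bx')=f(\bx'+\bm{\lambda}_i/2),\qquad i=1,2.
\]
\end{proposition}
\begin{proof}
Only the last claim does not follow directly from the construction. By periodicity $f(-\bx'+\bm{\lambda}_i/2)=f(-\bx'-\bm{\lambda}_i/2)$, so $R_i$ preserves parity and acts isometrically on our spaces. The variable $\bx'$ does not occur explicitly in \eqref{eq:T} or in the formula for $\bF$. By uniqueness, the solution of \eqref{eq:T} for $R_i\bfeta$ is therefore $(R_i\psi_j,c_j)$, and the claim follows.
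\end{proof}

\section{The linearised problem}\label{sec:lin}
For $\bk\neq0$ put $\beta_j=\cos(\theta_j-\alpha_jd_j-\gamma)$ and $\beta_j^\perp=\sin(\theta_j-\alpha_jd_j-\gamma)$, and let
\[
p_j=\varkappa_j\coth(\varkappa_jh_j),\qquad q_j=\frac{\varkappa_j}{\sinh(\varkappa_jh_j)},\qquad\varkappa_j^2=k^2-\alpha_j^2 .
\]
The numbers $p_j,q_j$ are even in $\varkappa_j$, hence real, and they are finite by \eqref{eq:nr}. At $\varkappa_j=0$ both equal $1/h_j$. Let $A(\btau,\bk)$ be the symmetric tridiagonal $n\times n$ matrix with
\begin{equation}\label{eq:A}
\begin{aligned}
A_{jj}&=(\rho_j-\rho_{j+1})g+\sigma_jk^2-r^2\beta_j^2(\rho_jp_j+\rho_{j+1}p_{j+1})+r^2\beta_j\beta_j^\perp(\rho_j\alpha_j-\rho_{j+1}\alpha_{j+1}),\\
A_{j,j+1}&=r^2\beta_j\beta_{j+1}\rho_{j+1}q_{j+1},
\end{aligned}
\end{equation}
and let $A(\btau,0)=G:=\diag((\rho_j-\rho_{j+1})g)$. This is the matrix of \cite[Section 4]{S}. Note that $A(\btau,-\bk)=A(\btau,\bk)$.

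\begin{lemma}\label{lem:lin}
The operator $L[\btau]=D_{\bfeta}\bF[0,\btau]:\mathfrak{Y}\to\mathfrak{W}$ is Fredholm of index zero, and the Fourier coefficients of $L[\btau]\bfeta$ are $A(\btau,\bk)\hat{\bfeta}(\bk)$.
\end{lemma}
\begin{proof}
Let a dot denote the derivative at the flat state in the direction $\bfeta$. Since $(\psi_j,c_j)$ vanishes at that state, the dependence of $T_j$, $K_j^{\bfeta}$ and $\Phi_j$ on $\bfeta$ makes no contribution. Differentiating \eqref{eq:T} gives
\begin{equation}\label{eq:Tlin}
T_j[0](\dot\psi_j,\dot c_j)=\big(0,\ \bU^{(j)}(d_{j-1})\cdot\nabla\eta_{j-1},\ \bU^{(j)}(d_j)\cdot\nabla\eta_j,\ 0\big).
\end{equation}
Therefore $\dot c_j=0$ and $\dot E_j=\bU^{(j)}\cdot K_j\dot\psi_j$, and
\begin{equation}\label{eq:L}
(L[\btau]\bfeta)_j=\big((\rho_j-\rho_{j+1})g-\sigma_j\Delta'\big)\eta_j+\big[\rho_j\dot E_j-\rho_{j+1}\dot E_{j+1}\big]_{z=d_j}.
\end{equation}
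The first term defines an isomorphism by (S1). By Lemma~\ref{lem:iso}, the second is a bounded linear function of $\nabla\bfeta\in C^{1,\delta}$, and $\nabla:C^{3,\delta}\to C^{1,\delta}$ is compact. This proves the Fredholm property.

The horizontal mean of $\dot E_j$ is zero, which settles the mode $\bk=0$. Let $\bk\neq0$ and $\bk^\perp=k(-\sin\gamma,\cos\gamma)$. On either side of the interface $z=d_l$ we have $\bU\cdot\bk=rk\beta_l$ and $\bU\cdot\bk^\perp=rk\beta_l^\perp$. By \eqref{eq:Tlin}, the Fourier coefficient of $\dot\psi_j$ is thus $ir\phi/k$, where
\[
\phi''=\varkappa_j^2\phi,\qquad\phi(d_l)=\beta_l\hat\eta_l,\quad l=j-1,j,
\]
with the value $0$ at a wall. Solving this equation gives
\[
\phi'(d_j)=p_j\phi(d_j)-q_j\phi(d_{j-1}),\qquad\phi'(d_{j-1})=q_j\phi(d_j)-p_j\phi(d_{j-1}).
\]
By \eqref{eq:K}, the horizontal part of $K_j\dot\psi_j$ has coefficient $-(r/k)(\bk\phi'-\alpha_j\bk^\perp\phi)$. The coefficient of $\dot E_j$ at $z=d_l$ is then $-r^2(\beta_l\phi'-\alpha_j\beta_l^\perp\phi)(d_l)$. At $z=d_j$, the coefficients of $\dot E_j$ and $\dot E_{j+1}$ are consequently
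\begin{align*}
&r^2\beta_j\big(-p_j\beta_j\hat\eta_j+q_j\beta_{j-1}\hat\eta_{j-1}+\alpha_j\beta_j^\perp\hat\eta_j\big),\\
&r^2\beta_j\big(p_{j+1}\beta_j\hat\eta_j-q_{j+1}\beta_{j+1}\hat\eta_{j+1}+\alpha_{j+1}\beta_j^\perp\hat\eta_j\big),
\end{align*}
respectively. Inserting them in \eqref{eq:L} yields \eqref{eq:A}.
\end{proof}

\section{Existence result}\label{sec:exist}
The following hypothesis is \cite[Assumption 5.1]{S}.

\begin{assumption}\label{as}
There are $\btau^*=(r^*,\theta^*)$ with $r^*\geq0$ and nonzero $\bxi_1,\bxi_2\in\R^n$ for which
\begin{itemize}
\item[(i)] $\ker A(\btau^*,\bk_i)=\spn\{\bxi_i\}$ for $i=1,2$;
\item[(ii)] the $2\times2$ matrix with rows $\big(\bxi_i\cdot\partial_rA(\btau^*,\bk_i)\bxi_i,\ \bxi_i\cdot\partial_\theta A(\btau^*,\bk_i)\bxi_i\big)$ is invertible;
\item[(iii)] $A(\btau^*,\bk)$ is invertible for all $\bk\in\Lambda'\setminus\{\pm\bk_1,\pm\bk_2\}$.
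\end{itemize}
\end{assumption}

Since $A$ is positive definite when $r=0$, part (i) forces $r^*>0$.

\begin{theorem}\label{thm:main}
Under \eqref{eq:nr} and Assumption~\ref{as}, there is $\epsilon>0$ such that \eqref{eq:bel}--\eqref{eq:norm} has a solution $(\btau,\bfeta,\bu^{(1)},\dots,\bu^{(m)})$ for each $\bt\in\R^2$ with $|\bt|<\epsilon$. The maps $\bt\mapsto\btau\in\R^2$, $\bt\mapsto\bfeta\in\mathfrak{Y}$ and $\bt\mapsto\bu^{(j)}\circ\Phi_j\in\mathfrak{X}_j$ are real analytic, and
\[
\btau=\btau^*+\mathcal{O}(|\bt|^2),\qquad\bfeta=t_1\bxi_1\cos(\bk_1\cdot\bx')+t_2\bxi_2\cos(\bk_2\cdot\bx')+\mathcal{O}(|\bt|^2).
\]
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:bif} to $\bF$, with
\[
\bzeta_i=\bxi_i\cos(\bk_i\cdot\bx'),\qquad\langle\bm{f}_1,\bm{f}_2\rangle=\frac{2}{|\T|}\int_\T\bm{f}_1\cdot\bm{f}_2\,d\bx'.
\]
Elements of $\mathfrak{Y}$ are real and even. By Lemma~\ref{lem:lin} and parts (i) and (iii) of the assumption, the kernel of $L[\btau^*]$ is therefore spanned by the orthogonal functions $\bzeta_1,\bzeta_2$. The same lemma gives the Fredholm property and
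\[
\langle L[\btau]\bfeta,\bzeta_i\rangle=2\,\bxi_i\cdot A(\btau,\bk_i)\hat{\bfeta}(\bk_i).
\]
At $\btau^*$ this vanishes because $A$ is symmetric, so (a) holds. For $\bfeta=\bzeta_i$ it equals $\bxi_i\cdot A(\btau,\bk_i)\bxi_i$, so (b) is part (ii) of the assumption. Condition (c) follows from Proposition~\ref{prop:F} and $\bk_l\cdot\bm{\lambda}_i/2=\pi\delta_{il}$. We obtain an analytic family of zeros of $\bF$ with the stated expansions. The velocities $\bu^{(j)}\circ\Phi_j=\bU^{(j)}\circ\Phi_j+\bw^{(j)}$ are analytic functions of $(\bfeta,\btau)$, and hence of $\bt$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.3]{S} the velocity is recorded through the variable
\[
\bm{v}^{(j)}=(\det D\Phi_j)(D\Phi_j)^{-1}(\bu^{(j)}\circ\Phi_j)-\tilde{\bu}^{(j)}-\tilde{\bU}^{(j)},
\]
with the same $\Phi_j$. The last two terms are the correction fields, which are explicit analytic functions of $(\bfeta,\btau)$. So $\bt\mapsto\bm{v}^{(j)}\in\mathfrak{X}_j$ is analytic too, and Theorem~\ref{thm:main} contains that statement. It gives slightly more, as \cite{S} has $\bfeta\in C^{2,\delta}$ and $\btau=\btau^*+\mathcal{O}(|\bt|)$.
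\end{remark}

\section{On Assumption~\ref{as}}\label{sec:as}
We now treat small $\bal$. The reduction to an eigenvalue problem at $\bal=0$ and the continuation in $\bal$ follow \cite[Section 6.2]{S}. There, part (iii) is obtained only for lattices with $k_1=k_2$ that contain no further vectors of this length besides $\pm\bk_1,\pm\bk_2$. Lemma~\ref{lem:gen} makes this restriction unnecessary.

For $\bal=0$ and $\bk\neq0$, formula \eqref{eq:A} reads
\begin{equation}\label{eq:A0}
A(\btau,\bk)=\Sigma(k)+\frac{(\bU_0\cdot\bk)^2}{k^2}B(k),\qquad\bU_0=r(\cos\theta,\sin\theta).
\end{equation}
Here $\Sigma(k)=G+k^2\diag(\bsig)$, and $B(k)$ is symmetric and tridiagonal with $B_{jj}=-\rho_jp_j-\rho_{j+1}p_{j+1}$ and $B_{j,j+1}=\rho_{j+1}q_{j+1}>0$. Since $p_j>q_j>0$, the matrix $B$ is strictly diagonally dominant and so negative definite. An eigenvector of the tridiagonal matrix $\Sigma^{-1/2}B\Sigma^{-1/2}$ is determined by its first entry. Its eigenvalues $\mu_1(k)<\dots<\mu_n(k)<0$ are therefore simple, and hence analytic in $\bsig\in(0,\infty)^n$. Let $\bm{y}_l(k)$ be corresponding unit eigenvectors, and put $\omega_l(k)=k/\sqrt{-\mu_l(k)}$. Then
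\begin{equation}\label{eq:disp}
\det A(\btau,\bk)=0\iff|\bU_0\cdot\bk|=\omega_l(k)\text{ for some }l,
\end{equation}
and in that case the kernel is spanned by $\Sigma^{-1/2}(k)\bm{y}_l(k)$.

\begin{theorem}\label{thm:small}
Let $\Lambda$ be any lattice and let $\bsig_0\in(0,\infty)^n$. There are $\alpha_*>0$, a ball $\mathcal{S}$ about $\bsig_0$ and an open set $\mathcal{G}\subset\{|\bal|<\alpha_*\}\times\mathcal{S}$ with the following properties. For each $|\bal|<\alpha_*$, we have $(\bal,\bsig)\in\mathcal{G}$ for almost every $\bsig\in\mathcal{S}$. For each $(\bal,\bsig)\in\mathcal{G}$, condition \eqref{eq:nr} holds and Assumption~\ref{as} holds at $n^2$ distinct points $\btau^*_{ab}$, $1\leq a,b\leq n$. Thus Theorem~\ref{thm:main} gives $n^2$ families of waves. At $\btau^*_{ab}$,
\begin{align*}
\bxi_1&=\Sigma^{-1/2}(k_1)\bm{y}_a(k_1),& r^2\cos^2(\theta-\gamma_1)&=-1/\mu_a(k_1),\\
\bxi_2&=\Sigma^{-1/2}(k_2)\bm{y}_b(k_2),& r^2\cos^2(\theta-\gamma_2)&=-1/\mu_b(k_2),
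\end{align*}
up to errors $\mathcal{O}(|\bal|)$.
\end{theorem}

\begin{lemma}\label{lem:gen}
Let $\bk=m_1\bk_1+m_2\bk_2\in\Lambda'\setminus\{0,\pm\bk_1,\pm\bk_2\}$ and $1\leq a,b,l\leq n$. The set of $\bsig\in(0,\infty)^n$ for which
\begin{equation}\label{eq:res}
m_1\omega_a(k_1)+m_2\omega_b(k_2)=\omega_l(k)
\end{equation}
has measure zero.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:res} holds for all $\bsig$, by analyticity. First take $\sigma_j=sG_{jj}$ with $s>0$. Then $\Sigma(k)=(1+sk^2)G$, so $\omega_l(k)$ is a positive constant times $\sqrt{1+sk^2}$. For distinct $k$ these functions of $s$ are linearly independent, as their Taylor coefficients at $0$ lead to a Vandermonde matrix. If $m_2=0$, this forces $k=k_1$ and so $\bk=\pm\bk_1$, which is excluded. Likewise $m_1\neq0$. All three terms of \eqref{eq:res} are thus nonzero, and independence gives $k=k_1=k_2$.

Next take $\sigma_j=s^j$ and let $s\to\infty$. The number $-1/\mu_l(k)$ is the $l$th smallest eigenvalue of $\Sigma(k)$ relative to the fixed positive definite matrix $-B(k)$. By the min--max principle, $\omega_l(k)^2\asymp s^l$. So $\omega_1(k),\dots,\omega_n(k)$ are linearly independent functions of $\bsig$, which forces $a=b=l$ and $m_1+m_2=1$. Now $\bk,\bk_1,\bk_2$ are three distinct points that lie both on a line and on a circle, which is impossible.
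\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We fix $(a,b)$ and intersect the resulting sets at the end. For $\bal=0$, determine $\btau^*$ by the linear equations
\[
\bU_0\cdot\bk_1=\omega_a(k_1),\qquad\bU_0\cdot\bk_2=\omega_b(k_2).
\]
Different pairs $(a,b)$ give different points. Part (i) of Assumption~\ref{as} and the stated formulas follow from \eqref{eq:disp}. By \eqref{eq:A0}, the gradient of $\bxi_i\cdot A(\btau,\bk_i)\bxi_i$ with respect to $\bU_0$ is a nonzero multiple of $\bk_i$. Polar coordinates are regular at $\bU_0\neq0$, so (ii) holds.

As long as $|\alpha_j|h_j<\pi$ for all $j$, condition \eqref{eq:nr} holds and $A$ is analytic in $(\btau,\bal,\bsig)$. Near $(\btau^*,0,\bsig_0)$, the simple zero eigenvalue of $A(\btau^*,\bk_i)$ continues to an analytic eigenvalue $\nu_i$ with an analytic eigenvector $\bxi_i$. We have $\partial_{\btau}\nu_i=\bxi_i\cdot(\partial_{\btau}A)\bxi_i/|\bxi_i|^2$. By (ii) and the implicit function theorem, the equations $\nu_1=\nu_2=0$ have an analytic solution $\btau^*(\bal,\bsig)$ on a set $\{|\bal|<\alpha_*\}\times\mathcal{S}$. It agrees with the choice above when $\bal=0$. If this set is small enough, then (i) and (ii) persist and the $n^2$ points stay distinct. With the normalisation $\bxi_i\cdot\Sigma(k_i)\bxi_i=1$, the formulas hold up to $\mathcal{O}(|\bal|)$.

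On this set $A=k^2\diag(\bsig)+\mathcal{O}(k)$ uniformly as $k\to\infty$, so (iii) can fail only for $\bk$ in a fixed finite set. Let $\mathcal{D}(\bal,\bsig)$ be the product of the determinants $\det A(\btau^*(\bal,\bsig),\bk)$ over these $\bk$, and let $\mathcal{G}=\{\mathcal{D}\neq0\}$. By \eqref{eq:disp} and Lemma~\ref{lem:gen}, applied to $\pm\bk$, there is $\bsig_1\in\mathcal{S}$ with $\mathcal{D}(0,\bsig_1)\neq0$. Decrease $\alpha_*$ so that $\mathcal{D}(\bal,\bsig_1)\neq0$ for $|\bal|<\alpha_*$. Then $\mathcal{D}(\bal,\cdot\,)$ is a nontrivial analytic function on $\mathcal{S}$, and its zero set has measure zero.
\end{proof}

\appendix
\section{A bifurcation theorem with two reflections}\label{sec:app}
The argument below is the familiar Lyapunov--Schmidt reduction with $\mathbb{Z}_2\times\mathbb{Z}_2$ symmetry \cite[Chapter X]{GS}, carried out with Schmidt's device of adding a projection. Division by the amplitudes goes back to Crandall and Rabinowitz \cite{CR}. In \cite[Theorem A.1]{S} it is justified by additional reductions on invariant subspaces; here it follows from parity.

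\begin{theorem}\label{thm:bif}
Let $X\subset Y$ be real Banach spaces with continuous inclusion, and let $\langle\cdot,\cdot\rangle$ be a continuous inner product on $Y$. Let $F$ be analytic from a neighbourhood of $(0,\btau^*)\in X\times\R^2$ to $Y$, with $F[0,\btau]=0$. Put $L[\btau]=D_\eta F[0,\btau]$ and $L=L[\btau^*]$, and suppose the following.
\begin{itemize}
\item[(a)] $L$ is Fredholm of index zero, $\ker L$ has an orthogonal basis $\zeta_1,\zeta_2$, and the range of $L$ is orthogonal to $\ker L$.
\item[(b)] The matrix $\big(\partial_{\tau_l}\langle L[\btau]\zeta_i,\zeta_i\rangle\big)_{i,l}$ is invertible at $\btau^*$.
\item[(c)] There are linear maps $R_1,R_2$ that are isometries of $X$, of $Y$ and of the inner product, commute with $F[\,\cdot\,,\btau]$, and satisfy $R_i\zeta_l=(-1)^{\delta_{il}}\zeta_l$.
\end{itemize}
Then there is an analytic family $(\eta(\bt),\btau(\bt))$ of zeros of $F$, defined for small $\bt\in\R^2$, with $\eta(\bt)=t_1\zeta_1+t_2\zeta_2+\mathcal{O}(|\bt|^2)$ and $\btau(\bt)=\btau^*+\mathcal{O}(|\bt|^2)$.
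\end{theorem}
\begin{proof}
Let $P$ be the orthogonal projection onto $\ker L$; it commutes with $R_1$ and $R_2$. If $(L+P)\eta=0$, then (a) gives $L\eta=P\eta=0$ and so $\eta=0$. Having index zero, $L+P$ is an isomorphism. The implicit function theorem gives a locally unique analytic solution $\eta[\bt,\btau]$ of
\[
F[\eta,\btau]+P\eta=t_1\zeta_1+t_2\zeta_2,
\]
with $\eta[0,\btau]=0$ and $\partial_{t_i}\eta[0,\btau^*]=\zeta_i$. By this equation $F[\eta[\bt,\btau],\btau]$ lies in $\ker L$. It therefore vanishes exactly when both of the numbers
\[
f_i(\bt,\btau)=\langle F[\eta[\bt,\btau],\btau],\zeta_i\rangle,\qquad i=1,2,
\]
do. By (c) and uniqueness, reversing the sign of $t_i$ replaces $\eta[\bt,\btau]$ by $R_i\eta[\bt,\btau]$. So $f_i$ is odd in $t_i$ and even in the other amplitude. Hence $f_i=t_iH_i$, where $H_i$ is analytic and even in $\bt$, and
\[
H_i(0,\btau)=\langle L[\btau]\,\partial_{t_i}\eta[0,\btau],\zeta_i\rangle .
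\]
The range of $L$ is orthogonal to $\zeta_i$. Thus $H_i(0,\btau^*)=0$, and the matrix $(\partial_{\tau_l}H_i(0,\btau^*))$ is the one in (b). The implicit function theorem now solves $H_1=H_2=0$ by an analytic function $\btau(\bt)$ with $\btau(0)=\btau^*$, which is even by uniqueness. The family $\eta(\bt)=\eta[\bt,\btau(\bt)]$ has the required properties.
\end{proof}

\end{document}
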